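\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Elementary classification of $\SU(n)$-type quantum groups]{An elementary classification of non-Kac compact quantum groups of $\SU(n)$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Neshveyev and Yamashita determined all non-Kac compact quantum groups whose fusion rules and dimensions are those of $\SU(n)$. We prove their theorem, including the isomorphism criterion, by finite dimensional linear algebra. Two trace computations put the projection onto the exterior square of the fundamental representation into a normal form, and the coefficients of this form are a complete invariant. No Poisson boundaries, classification of tensor categories or computation of their autoequivalences are needed.
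\end{abstract}

\maketitle

\section{Introduction}

Woronowicz~\cite{Wor} asked which compact quantum groups share the fusion rules and the dimensions of irreducible representations with $\SU(n)$. Direct approaches have been carried through for small~$n$, and already for $n=3$ the Hopf algebraic version of the question requires long computations~\cite{Ohn}. For arbitrary $n$ the non-Kac case was settled by Neshveyev and Yamashita~\cite{NY}. They showed that every such quantum group is a twist $\SU^c_q(n)$ of $\SU_q(n)$ by a $2$-cochain $c$ on the weight lattice, and they decided when two twists are isomorphic. See~\cite{NYsurvey} for a survey; the problem is also the subject of the recent thesis~\cite{Met}.

The proof in~\cite{NY} draws on several substantial theories. The representation category is identified by the Kazhdan--Wenzl theorem~\cite{KW} in the C$^*$-form due to Jordans~\cite{Jor}. The universal property of the categorical Poisson boundary~\cite{NYPoisson}, which relies on subfactor techniques, reduces fiber functors to the maximal Kac quantum subgroup. That subgroup is found from the primitive spectrum of the function algebra; the later study of Poisson boundaries of twisted categories in~\cite{BNY} offers an alternative for this step. Finally, the isomorphism problem is solved using the invariant $2$-cohomology computed in~\cite{NTauto}. We know of no proof that leaves this framework.

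Here we prove the same classification, stated as Theorems~\ref{thm:main} and~\ref{thm:main2}, without any of these results. Apart from the definition of $\SU_q^c(n)$, we use only the basic properties of the Woronowicz character~$\rho$, the uniqueness part of Tannaka--Krein duality, and the representation theory of the classical group $\SU(n)$. We work throughout with a single operator, the projection $p$ onto the exterior square of the fundamental representation. The argument has three parts:
\begin{enumerate}
\item[--] the fusion rules turn $p$ into a self-adjoint Hecke symmetry $R$ with a parameter $q\in(0,1]$;
\item[--] the polynomial growth of dimensions determines the eigenvalues of $\rho$;
\item[--] if $q<1$, then $R$ is a standard multiparameter $R$-matrix in an eigenbasis of $\rho$.
\end{enumerate}
The entries of this matrix determine the quantum group, and it remains to express them in terms of cochains.

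The first two parts adapt known ideas, and we prove what we need in full. Reading the Hecke relation off the third tensor power is the first step of~\cite{KW} and~\cite{Jor}. The recursion for symmetrizers, with its consequences for positivity and for quantum dimensions, goes back to Wenzl~\cite{Wen} and Gurevich~\cite{Gur}. The growth argument is the one Krajczok~\cite{Kra} used to compare the spectra of $\rho$ and $\rho^{-1}$; see also~\cite{Pin}. The new ingredient is the third part, which rests on Proposition~\ref{prop:key}. Our method is specific to type~A, and we do not reprove the auxiliary results of~\cite{NY} on general coamenable quantum groups or the results on other simple Lie groups.

\section{Preliminaries}

\subsection{Compact quantum groups}\label{sec:cqg}

Our reference is~\cite{NTbook}. Representations are unitary and finite dimensional, and an isomorphism of compact quantum groups is an isomorphism of their Hopf $*$-algebras of matrix coefficients.

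The Woronowicz character of $G$ acts in each representation $W$ by a positive invertible operator~$\rho_W$. These operators commute with intertwiners, and $\rho_{W\otimes W'}=\rho_W\otimes\rho_{W'}$. They are all equal to $1$ exactly when $G$ is of Kac type. The number $\Tr\rho_W$ is the quantum dimension of~$W$. Since $\sum_i\rho_W^{1/2}\xi_i\otimes\bar\xi_i$, for an orthonormal basis $(\xi_i)_i$, is an invariant vector of $W\otimes\bar W$, we have
\begin{equation}\label{eq:ptrace}
\big(\iota\otimes\Tr(\rho_W\,\cdot)\big)\big(\End(W'\otimes W)\big)\subset\End(W').
\end{equation}

Let $U$ and $U'$ be representations of $G$ and $G'$. We write $(G,U)\cong(G',U')$ if some isomorphism $G\cong G'$ carries $U$ to a representation equivalent to $U'$. By Tannaka--Krein duality~\cite{Wor}, this holds if $U$ and $U'$ act on the same space, their tensor powers contain all irreducible representations, and $\Hom(U^{\otimes k},U^{\otimes l})=\Hom({U'}^{\otimes k},{U'}^{\otimes l})$ for all $k,l\ge0$.

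\subsection{Fusion rules}\label{sec:fusion}

Fix $n\ge2$. A compact quantum group $G$ is \emph{of $\SU(n)$ type} if its representation semiring is isomorphic to that of $\SU(n)$ by a map preserving dimensions. Its irreducible representations $V_\lambda$ are then labeled by Young diagrams with at most $n$ rows, and we put $V_\lambda=0$ for diagrams with more rows. Distinct diagrams of equal size with at most $n$ rows give inequivalent representations, and $V_{(1^n)}$ is trivial. Tensoring with $V_{(1)}$ adds one box in all possible ways.

We call an irreducible $n$-dimensional representation $U$ of $G$ \emph{fundamental}. By Weyl's dimension formula, $U$ is equivalent to $V_{(1)}$ or to its conjugate. As conjugation is an automorphism of the semiring, we may choose the labeling so that $U=V_{(1)}$. Let $H$ be the space of $U$. We attach to $(G,U)$ the orthogonal projection $p\in B(H\otimes H)$ onto the smaller summand of
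$$
U\otimes U\cong V_{(2)}\oplus V_{(1,1)}.
$$

\subsection{Twists of \texorpdfstring{$\SU_q(n)$}{SUq(n)}}\label{sec:twists}

The weight lattice $P$ is generated by $L_1,\dots,L_n$ with the relation $L_1+\dots+L_n=0$. The root lattice $Q$ has the basis $\alpha_i=L_i-L_{i+1}$, $i<n$, and is the kernel of $\deg\colon P\to\Z/n\Z$, $\deg L_i=1$. Thus $P$ is dual to the maximal torus and $P/Q$ to the center of~$\SU(n)$. All cochains take values in $\T$. We call a $2$-cochain $c$ on $P$ \emph{admissible} if
$$
\partial c(\lambda,\mu,\nu)=\frac{c(\mu,\nu)\,c(\lambda,\mu+\nu)}{c(\lambda+\mu,\nu)\,c(\lambda,\mu)}
$$
descends to $P/Q$, that is, depends only on the degrees of $\lambda,\mu,\nu$.

For $0<q<1$ and admissible $c$, the quantum group $\SU^c_q(n)$ of~\cite{NYtwist,NY} is obtained by keeping the $*$-algebra dual to $\C[\SU_q(n)]$ and replacing its coproduct $\hat\Delta_q$ by $c\hat\Delta_q(\cdot)c^*$. Here $c$ multiplies a tensor product of vectors of weights $\lambda$ and $\mu$ by $c(\lambda,\mu)$. This quantum group is of $\SU(n)$ type. We denote by $U^c$ its defining representation on $\C^n$, in which the basis vector $e_i$ has weight~$L_i$. For $c=1$ the range of $p$ is spanned by $e_i\otimes e_j-q\,e_j\otimes e_i$, $i<j$. Hence for $(\SU_q^c(n),U^c)$ it is spanned by
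\begin{equation}\label{eq:twisted-range}
c(L_i,L_j)\,e_i\otimes e_j-q\,c(L_j,L_i)\,e_j\otimes e_i\qquad(i<j).
\end{equation}

The flip $\theta$ of the Dynkin diagram is an automorphism of $\SU_q(n)$ acting on weights by $\theta(L_i)=-L_{n+1-i}$. Put $\theta(c)=c\circ(\theta\times\theta)$. Since $-L_n$ is the highest weight of $\overline{U^c}$, the flip gives
\begin{equation}\label{eq:flip}
(\SU^c_q(n),\overline{U^c})\cong(\SU_q^{\theta(c)}(n),U^{\theta(c)}).
\end{equation}

\section{Self-adjoint Hecke symmetries}\label{sec:hecke}

In this section $H$ is any finite dimensional Hilbert space and $p$ is an orthogonal projection on $H\otimes H$. For $x\in B(H\otimes H)$ we write $x_i$ for $x$ acting on the factors $i$ and $i+1$ of $H^{\otimes k}$. We regard $B(H^{\otimes k})$ as a subalgebra of $B(H^{\otimes(k+1)})$ via $x\mapsto x\otimes1$. Let $s_k$ and $a_k$ be the projections of~$H^{\otimes k}$ onto $\bigcap_{i<k}\ker p_i$ and $\bigcap_{i<k}\ker(1-p_i)$, respectively, with $s_1=a_1=1$.

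Assume that for some number $\gamma$
\begin{equation}\label{eq:hecke}
p_1p_2p_1-p_2p_1p_2=\gamma(p_1-p_2).
\end{equation}
If $R=x-yp$ with scalars $x$ and $y$, then expanding gives
$$
R_1R_2R_1-R_2R_1R_2=y(xy-x^2-\gamma y^2)(p_1-p_2).
$$
Taking $x=y=1$, we see that $1-p$ also satisfies~\eqref{eq:hecke}. Assume further that $\gamma=[2]^{-2}$ for some $q\in\C^\times$, where $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$. Then the operator
$$
R=q^{-1}-[2]p
$$
is a \emph{Hecke symmetry}:
\begin{equation}\label{eq:braid}
R_1R_2R_1=R_2R_1R_2,\qquad R^2=1+(q^{-1}-q)R.
\end{equation}
The following recursion is standard, cf.~\cite{Wen,Gur}.

\begin{lemma}\label{lem:recursion}
For every $k\ge1$ we have
\begin{align}
[2][k]\,s_kp_ks_k&=[k+1](s_k-s_{k+1}),\label{eq:rec-s}\\
[2][k]\,a_k(1-p_k)a_k&=[k+1](a_k-a_{k+1}).\label{eq:rec-a}
\end{align}
\end{lemma}

\begin{proof}
Put $g_i=q^{-1}R_i$, so that $p_ig_i=-p_i$, and $s_lg_i=q^{-2}s_l$ for $i<l$. Let $y_j=g_jg_{j+1}\cdots g_ks_k$ for $j\le k$, let $y_{k+1}=s_k$, and let $y=y_1+\dots+y_{k+1}$.

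Fix $i\le k$. If $j>i+1$, then $p_iy_j=0$, since $p_i$ commutes with $g_j,\dots,g_k$ and $p_is_k=0$. If $j<i$, then again $p_iy_j=0$, since the braid relation gives $p_ig_j\cdots g_k=g_j\cdots g_kp_{i-1}$. Finally, $p_i(y_i+y_{i+1})=p_i(g_i+1)y_{i+1}=0$. Hence $p_iy=0$ for all $i\le k$, and so $s_{k+1}y=y=s_ky$. Computing term by term, we find
$$
q^ks_{k+1}y=[k+1]s_{k+1},\qquad q^ks_ky=[k+1]s_k-[2][k]\,s_kp_ks_k.
$$
This proves~\eqref{eq:rec-s}. Replacing $p$ by $1-p$ gives~\eqref{eq:rec-a}.
\end{proof}

Given a positive invertible $\rho\in B(H)$, we denote by
$$
E=\iota\otimes\Tr(\rho\,\cdot)\colon B(H^{\otimes(k+1)})\to B(H^{\otimes k})
$$
the weighted trace over the last factor. It is a $B(H^{\otimes k})$-bimodule map. The next result is the key step of the paper.

\begin{proposition}\label{prop:key}
Assume that $0<q<1$ and that the largest eigenvalue $r$ of $\rho$ is simple, with unit eigenvector $e$. If $p(e\otimes e)=0$ and $E(R)=q^{-1}r1$, then
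$$
R(e\otimes e^\perp)\subset e^\perp\otimes e.
$$
\end{proposition}

\begin{proof}
Let $\pi$ be the projection onto $\C e$, let $\phi=\Tr(\pi\,\cdot)$, and put $A=(\phi\otimes\iota)(R)$. For a unit vector $\xi\in H$, the vector $e^{\otimes k}\otimes\xi$ is fixed by $s_k$. As $s_{k+1}\ge0$, identity~\eqref{eq:rec-s} gives
$$
[2]\,\big(p(e\otimes\xi),e\otimes\xi\big)\le\frac{[k+1]}{[k]}.
$$
The right hand side tends to $q^{-1}$ as $k\to\infty$, so $A\ge0$. Since $Ae=q^{-1}e$, we even have $A\ge q^{-1}\pi$. But $\Tr(\rho A)=\phi(E(R))=q^{-1}r=\Tr(\rho\,q^{-1}\pi)$. Therefore $A=q^{-1}\pi$. In particular $A$ vanishes on~$e^\perp$, which means that
\begin{equation}\label{eq:first-leg}
R(e\otimes e^\perp)\subset e^\perp\otimes H.
\end{equation}

Now apply $\phi\otimes\Tr\otimes\Tr(\rho\,\cdot)$ to $R_2R_1R_2=R_1R_2R_1$. On the left, $\phi$ replaces $R_1$ by $A=q^{-1}\pi$. On the right, $\Tr(\rho\,\cdot)$ replaces $R_2$ by the scalar $q^{-1}r$. With $X=R(\pi\otimes1)R$ we obtain
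$$
\Tr\big((1\otimes\rho)X\big)=r\Tr\big((\pi\otimes1)R^2\big)=r\Tr X.
$$
The operators $X$ and $1\otimes(r-\rho)$ are positive and their product has trace zero, so the product is zero. Hence the range $R(e\otimes H)$ of $X$ lies in $H\otimes e$. Together with~\eqref{eq:first-leg} this proves the assertion.
\end{proof}

\section{Compact quantum groups of \texorpdfstring{$\SU(n)$}{SU(n)} type}

Let now $G$ be of $\SU(n)$ type, with a fundamental representation $U$ on $H$. We use the notation of Section~\ref{sec:hecke} for the projection $p$ attached to $(G,U)$ and for $\rho=\rho_U$.

\subsection{The deformation parameter}

By~\eqref{eq:ptrace} and irreducibility of $U$, the operators $E(p)=t$ and $E(1-p)=t'$ are scalars. Both are strictly positive, because $p\ne0,1$. Thus
\begin{equation}\label{eq:markov}
E(s_kp_ks_k)=ts_k,\qquad E\big(a_k(1-p_k)a_k\big)=t'a_k,\qquad t,t'>0.
\end{equation}

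\begin{lemma}\label{lem:ranges}
We have $s_k\ne0$ for all $k$. The range of $a_k$ is a copy of $V_{(1^k)}$ for $k\le n$, and $a_{n+1}=0$.
\end{lemma}

\begin{proof}
In $U^{\otimes k}$ the ranges of $p_i$ and $1-p_i$ are equivalent to $V_{(1,1)}\otimes U^{\otimes(k-2)}$ and $V_{(2)}\otimes U^{\otimes(k-2)}$. The former does not contain $V_{(k)}$, and for $k\le n$ the latter does not contain $V_{(1^k)}$. So the range of~$s_k$ contains $V_{(k)}$, and that of $a_k$ contains $V_{(1^k)}$.

Suppose the range of $a_k$ is $V_{(1^k)}$ for some $k\le n$, as it is for $k=1$. By~\eqref{eq:markov} we have $(1-p_k)a_k\ne0$. Hence the range of $a_{k+1}$ is a proper subrepresentation of
$$
V_{(1^k)}\otimes U\cong V_{(1^{k+1})}\oplus V_{(2,1^{k-1})}.
$$
It contains the first summand, so it equals that summand, which is zero for $k=n$.
\end{proof}

\begin{proposition}\label{prop:q}
There is $q\in(0,1]$ such that~\eqref{eq:hecke} holds with $\gamma=[2]^{-2}$. We have $E(R)=q^{-n}1$, and for $k\le n$ the quantum dimension of $V_{(1^k)}$ is $\qbinom{n}{k}=\frac{[n][n-1]\cdots[n-k+1]}{[1][2]\cdots[k]}$.
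\end{proposition}

\begin{proof}
From $U^{\otimes3}\cong V_{(3)}\oplus2V_{(2,1)}\oplus V_{(1^3)}$ we get $\End(U^{\otimes3})\cong\C\oplus M_2(\C)\oplus\C$, the last summand being absent for $n=2$. The ranges of $p_1$ and $p_2$ are both equivalent to $V_{(2,1)}\oplus V_{(1^3)}$, so $p_i=(0,f_i,1)$ with rank one projections $f_i$. Thus~\eqref{eq:hecke} holds with $\gamma=\Tr(f_1f_2)\in[0,1]$.

If $\gamma=0$, then all the $p_i$ commute. Then $a_{n+1}=a_np_n$ and $E(a_{n+1})=ta_n\ne0$, contrary to Lemma~\ref{lem:ranges}. If $\gamma>1/4$, then $\gamma=[2]^{-2}$ with $q=e^{i\varphi}$, $0<\varphi\le\pi/3$, and $[k]=\sin k\varphi/\sin\varphi$. Choose $k$ with $[k]>0\ge[k+1]$. The left hand side of~\eqref{eq:rec-s} is then $\ge0$ and the right hand side is~$\le0$. So $s_kp_ks_k=0$, and $s_k=0$ by~\eqref{eq:markov}, again contrary to Lemma~\ref{lem:ranges}. Hence $0<\gamma\le1/4$, that is, $\gamma=[2]^{-2}$ with $0<q\le1$.

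Let $d_k=\Tr(\rho^{\otimes k}a_k)$ and $d=d_1$. Applying $\Tr(\rho^{\otimes(k+1)}\,\cdot)$ to~\eqref{eq:rec-a} we get
$$
[k+1]d_{k+1}=\big([k+1]d-[2][k]t'\big)d_k.
$$
Since $d_n=1$ and $d_{n+1}=0$, the case $k=n$ gives $[2]t'=d[n+1]/[n]$. Substituting this and using $[k+1][n]-[k][n+1]=[n-k]$, we find $d_k=(d/[n])^k\qbinom{n}{k}$ for $k\le n$. Now $d_n=1$ forces $d=[n]$. Finally, $R=[2](1-p)-q$, so $E(R)=[n+1]-q[n]=q^{-n}$.
\end{proof}

\subsection{The Woronowicz character}

Put $r_i=q^{2i-n-1}$ and $D=\operatorname{diag}(r_1,\dots,r_n)\in\SL(n,\C)$. For a representation $W$ of $G$, let $D_W$ be the positive operator by which $D$ acts in the corresponding representation of $\SU(n)$. The proof of the next lemma follows that of \cite[Theorem~3.4]{Kra}.

\begin{lemma}\label{lem:spectrum}
For every $W$, the operators $\rho_W$ and $D_W$ have the same eigenvalues, counted with multiplicities. In particular, $q<1$ if $G$ is not of Kac type.
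\end{lemma}

\begin{proof}
Both $W\mapsto\Tr\rho_W$ and $W\mapsto\Tr D_W$ are homomorphisms on the representation ring. They agree on its generators $V_{(1^k)}$ by Proposition~\ref{prop:q} and the $q$-binomial theorem, so they are equal. For any representation $V$ and integer $m\ge1$ it follows that
$$
\Tr\rho_V^m\le(\Tr\rho_V)^m=(\Tr D_V)^m\le(\dim V)^m\Tr D_V^m.
$$
By Weyl's formula, the dimensions of the irreducible summands $V$ of $W^{\otimes k}$ are bounded by a polynomial $N(k)$. Summing over these summands we get $(\Tr\rho_W^m)^k\le N(k)^m(\Tr D_W^m)^k$. Taking $k$th roots and letting $k\to\infty$ gives $\Tr\rho_W^m\le\Tr D_W^m$. Since $\rho_V$ and $D_V$ act on spaces of equal dimension, the roles of $\rho$ and $D$ can be exchanged. So $\Tr\rho_W^m=\Tr D_W^m$ for all $m$, and the lemma follows.
\end{proof}

\subsection{Normal form}

Let $\M$ be the group, under entrywise multiplication, of $n\times n$ matrices $u$ with $u_{ij}\in\T$, $u_{ii}=1$ and $u_{ji}=\bar u_{ij}$. We say that $(G,U)$ \emph{has parameters} $(q,u)\in(0,1)\times\M$ if, for some orthonormal basis $e_1,\dots,e_n$ of $H$, the range of $p$ is spanned by
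\begin{equation}\label{eq:range}
e_i\otimes e_j-q\,u_{ji}\,e_j\otimes e_i\qquad(i<j).
\end{equation}
Equivalently, $R=q^{-1}-[2]p$ is the multiparameter $R$-matrix of~\cite{Res,AST}: for all $i$ and all $j>i$,
\begin{equation}\label{eq:normal}
\begin{gathered}
R(e_i\otimes e_i)=q^{-1}e_i\otimes e_i,\qquad R(e_i\otimes e_j)=u_{ji}\,e_j\otimes e_i,\\
R(e_j\otimes e_i)=u_{ij}\,e_i\otimes e_j+(q^{-1}-q)\,e_j\otimes e_i.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:normal}
If $G$ is not of Kac type, then $(G,U)$ has parameters $(q,u)$ for some $q\in(0,1)$ and $u\in\M$.
\end{theorem}

\begin{proof}
Take $q$ from Proposition~\ref{prop:q}. By Lemma~\ref{lem:spectrum} we have $q<1$, and $H$ has an orthonormal basis with $\rho e_i=r_ie_i$, where $r_1>\dots>r_n$. The same lemma shows that the eigenvalues of $\rho\otimes\rho$ on the range of $p$ are $r_ir_j$, $i<j$.

Let $1\le m\le n$. We assume~\eqref{eq:normal} for $i<m$ and prove it for $i=m$. Let $K$ be the span of $e_m,\dots,e_n$. By assumption the orthogonal complement of $K\otimes K$ is invariant under the self-adjoint operator $R$. Hence so is $K\otimes K$, and the restriction of $p$ to it satisfies~\eqref{eq:hecke}. We check the two hypotheses of Proposition~\ref{prop:key} for this restriction, with $\rho|_K$ and $e=e_m$.

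The vectors~\eqref{eq:range} with $i<m$ account for the eigenvalues $r_ir_j$ with $i<m$. So the eigenvalues of $\rho\otimes\rho$ on $p(K\otimes K)$ are $r_ir_j$ with $m\le i<j$, and these are smaller than $r_m^2$. As $p$ commutes with $\rho\otimes\rho$, it follows that $p(e_m\otimes e_m)=0$.

Next, for $i<m\le j,l$ we have $(R(e_j\otimes e_i),e_l\otimes e_i)=(q^{-1}-q)\delta_{jl}$ by~\eqref{eq:normal}. Subtracting these terms from $E(R)=q^{-n}=q^{-1}r_1$, we see that the weighted partial trace of $R|_{K\otimes K}$ is the scalar
$$
q^{-1}r_1-\sum_{i<m}(q^{-1}-q)r_i=q^{-1}r_1-q^{-1}\sum_{i<m}(r_i-r_{i+1})=q^{-1}r_m.
$$

Proposition~\ref{prop:key} now gives $R(e_m\otimes e_j)\in K\otimes e_m$ for $j>m$. Since $R$ commutes with $\rho\otimes\rho$ and $\rho$ has simple spectrum, $R(e_m\otimes e_j)=u_{jm}\,e_j\otimes e_m$ for a scalar $u_{jm}$. The quadratic relation in~\eqref{eq:braid} yields $|u_{jm}|^2=(R^2(e_m\otimes e_j),e_m\otimes e_j)=1$, and also the formula for $R(e_j\otimes e_m)$.
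\end{proof}

\subsection{Isomorphisms}

We call $u\in\M$ \emph{balanced} if the product $\zeta(u)=\prod_iu_{ij}$ is independent of~$j$. Then $\zeta(u)^n=\prod_{i,j}u_{ij}=1$.

\begin{proposition}\label{prop:invariant}
Suppose that $(G,U)$ has parameters $(q,u)$. Then
\begin{itemize}
\item[{\rm(a)}] $u$ is balanced;
\item[{\rm(b)}] $(q,u)$ is determined by the isomorphism class of $(G,U)$;
\item[{\rm(c)}] the isomorphism class of $(G,U)$ is determined by $(q,u)$.
\end{itemize}
\end{proposition}

\begin{proof}
For a word $I=i_1\dots i_k$ put $e_I=e_{i_1}\otimes\dots\otimes e_{i_k}$. By Lemma~\ref{lem:ranges} the range of $a_n$ is spanned by an invariant unit vector $\Omega=\sum_I\Omega_Ie_I$.

(a) Since $\Omega$ is fixed by $p_1,\dots,p_{n-1}$, we see from~\eqref{eq:range} that $\Omega_I=0$ if two adjacent letters of $I$ coincide, and that replacing adjacent letters $ji$ by $ij$, for $i\ne j$, multiplies $\Omega_I$ by $-q^{\pm1}u_{ij}$. So $\Omega_I\ne0$ exactly when $I$ is a permutation of $1,\dots,n$. The intertwiner $(\Omega^*\otimes\iota)(\iota\otimes\Omega)$ of $U$ is a scalar. Its $j$th diagonal entry is $\sum_w\Omega_{wj}\overline{\Omega_{jw}}$, where $w$ runs over the orderings of the letters other than $j$. Moving $j$ through $w$ shows that every term is a positive multiple of $(-1)^{n-1}\prod_iu_{ij}$. Hence this product is independent of $j$.

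(b) By~\eqref{eq:range}, the unweighted partial trace of $p$ satisfies
$$
(\iota\otimes\Tr)(p)\,e_i=\frac{n-i+(i-1)q^2}{1+q^2}\,e_i.
$$
These eigenvalues decrease strictly with $i$, so $p$ determines each $e_i$ up to a phase. The coefficients $qu_{ji}$ in~\eqref{eq:range} do not depend on the phases, and they determine $q$ and $u$.

(c) By Section~\ref{sec:cqg} it suffices to recover the spaces $\Hom(U^{\otimes k},U^{\otimes l})$, $k\le l$, from $p$. By the fusion rules they vanish unless $l=k+mn$ for an integer $m$. In that case $\Hom(U^{\otimes k},U^{\otimes l})=\End(U^{\otimes l})\,v$, where $v$ is the isometric intertwiner $\iota^{\otimes k}\otimes\Omega^{\otimes m}$, and $p$ determines $\Omega$ up to a phase. So it is enough to show that $\End(U^{\otimes k})$ equals its unital $*$-subalgebra $B$ generated by $p_1,\dots,p_{k-1}$. This is a form of Jimbo's duality~\cite{Jim}, and it follows from the usual count of ordered monomials, which we include.

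Let $T$ belong to the commutant $B'$. Suppose that $(Te_I,e_J)=0$ whenever the sequence of pairs $(i_1,j_1),\dots,(i_k,j_k)$ is lexicographically nondecreasing. Let $I$ be a nondecreasing word. If $i_a=i_{a+1}$, then $p_aTe_I=Tp_ae_I=0$, so by~\eqref{eq:range} swapping $j_a$ and $j_{a+1}$ multiplies $(Te_I,e_J)$ by a nonzero scalar. Hence $Te_I=0$. By the second formula in~\eqref{eq:normal}, the vectors $e_I$ with nondecreasing $I$ generate $H^{\otimes k}$ as a $B$-module, so $T=0$. We conclude that $\dim B'\le\binom{n^2+k-1}{k}$.

On the other hand, $B'$ contains $\End(U^{\otimes k})'$, whose dimension is the sum of $(\dim V)^2$ over the inequivalent irreducible summands $V$ of $U^{\otimes k}$. This sum is the same as for $\SU(n)$. By classical Schur--Weyl duality it is the dimension $\binom{n^2+k-1}{k}$ of the space of symmetric tensors in $M_n(\C)^{\otimes k}$. Thus $B'=\End(U^{\otimes k})'$, and $B=\End(U^{\otimes k})$.
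\end{proof}

\section{Classification in terms of cochains}

For an admissible cochain $c$ define $u(c)\in\M$ by
$$
u(c)_{ij}=c(L_i,L_j)/c(L_j,L_i).
$$
The map $c\mapsto u(c)$ is a group homomorphism. Comparing~\eqref{eq:twisted-range} with~\eqref{eq:range}, we see that the pair $(\SU^c_q(n),U^c)$ has parameters $(q,u(c))$. It remains to find the kernel and the image of this homomorphism.

\begin{lemma}\label{lem:kernel}
An admissible cochain $c$ satisfies $u(c)=1$ if and only if it is the product of a coboundary on $P$ and a $2$-cochain on $P/Q$.
\end{lemma}

\begin{proof}
Coboundaries are symmetric and all the $L_i$ have the same degree, so the condition is sufficient. Assume that $u(c)=1$. Since $\partial c(0,0,L_i)=c(0,L_i)/c(0,0)$ is independent of $i$, after multiplying $c$ by a constant we have $c(0,L_i)=1$ for all $i$. The equality $\partial c(\lambda,L_i,L_j)=\partial c(\lambda,L_j,L_i)$ reads
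\begin{equation}\label{eq:flat}
c(\lambda,L_i)\,c(\lambda+L_i,L_j)=c(\lambda,L_j)\,c(\lambda+L_j,L_i).
\end{equation}
As $L_1,\dots,L_{n-1}$ is a basis of $P$, it follows that there is $f\colon P\to\T$ with $f(0)=1$ and $f(\lambda+L_i)=c(\lambda,L_i)f(\lambda)$ for $i<n$. In particular $f(L_i)=1$ for $i<n$. Multiplying $c$ by the coboundary $f(\lambda)f(\mu)/f(\lambda+\mu)$, we arrange that $c(\cdot,L_i)=1$ for $i<n$, while still $c(0,L_n)=1$. Then~\eqref{eq:flat} with $j=n$ shows that $c(\cdot,L_n)=1$ as well.

Now $c(\lambda,\mu+L_i)=\partial c(\lambda,\mu,L_i)\,c(\lambda,\mu)$ for all $i$. By induction on $k\ge1$, the number $c(\lambda,L_{i_1}+\dots+L_{i_k})$ depends only on $\deg\lambda$ and $k$. Since $L_1+\dots+L_n=0$, any two weights of equal degree are sums of the same positive number of the $L_i$. Hence $c$ descends to $P/Q$.
\end{proof}

To describe the image we use the cochains from~\cite{NYtwist,NY}. Let $\tau=(\tau_1,\dots,\tau_{n-1})$ be a tuple of $n$th roots of unity, viewed also as the character of $Q$ with $\tau(\alpha_i)=\tau_i$. Let $c_\tau$ be any cochain such that
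$$
c_\tau(\lambda,\mu+\alpha)=c_\tau(\lambda,\mu),\qquad c_\tau(\lambda+\alpha,\mu)=\tau(\alpha)^{\deg\mu}c_\tau(\lambda,\mu)\qquad(\alpha\in Q).
$$
One choice is $c_\tau(kL_n+\alpha,\mu)=\tau(\alpha)^{\deg\mu}$ for $0\le k<n$. These two rules make $\partial c_\tau$ invariant under~$Q$ in each variable, so $c_\tau$ is admissible. Let $\omega$ be a skew-symmetric bicharacter on $P$, meaning that $\omega(\lambda,\lambda)=1$ for all $\lambda$. Write $\omega_{ij}=\omega(L_i,L_j)$ and $\SU_q^{\tau,\omega}(n)=\SU_q^{c_\tau\omega}(n)$.

\begin{lemma}\label{lem:image}
The matrix $u=u(c_\tau\omega)$ is balanced, and
$$
u_{ij}=\omega_{ij}^2\,\tau(L_i-L_j),\qquad\zeta(u)=\prod_{k=1}^{n-1}\tau_k^k,\qquad u\big(\theta(c_\tau\omega)\big)_{ij}=u_{n+1-i,n+1-j}.
$$
Every balanced matrix $u$ is of this form, and is determined by $\zeta(u)$ and the entries $u_{ij}$ with $i<j\le n-1$.
\end{lemma}

\begin{proof}
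If $\deg\lambda=\deg\mu$, then
$$
\frac{(c_\tau\omega)(\lambda,\mu)}{(c_\tau\omega)(\mu,\lambda)}=\omega(\lambda,\mu)^2\,\tau(\lambda-\mu)^{\deg\mu}.
$$
This gives the first formula. It also gives the third, because the right hand side is unchanged when $(\lambda,\mu)$ is replaced by $(-\lambda,-\mu)$. The formula for the column products follows from $\prod_i\omega_{ij}=1$ and $\sum_i(L_i-L_j)\in\sum_kk\alpha_k+nQ$.

For any balanced $u$ we have $u_{nj}=\zeta(u)\prod_{i<n}\bar u_{ij}$, which proves the last claim. Given such a~$u$, take $\tau=(\zeta(u),1,\dots,1)$. The numbers $\omega_{ij}$ with $i<j\le n-1$ may be prescribed freely, and we choose them so that $\omega_{ij}^2\tau(L_i-L_j)=u_{ij}$. Then $u(c_\tau\omega)=u$.
\end{proof}

We can now prove both forms of the classification, \cite[Theorems~5.1 and~5.2]{NY}.

\begin{theorem}\label{thm:main}
Let $n\ge2$. Every non-Kac compact quantum group of $\SU(n)$ type is isomorphic to $\SU^c_q(n)$ for some $q\in(0,1)$ and some $\T$-valued $2$-cochain $c$ on $P$ whose coboundary descends to~$P/Q$. For two such pairs $(q_1,c_1)$ and $(q_2,c_2)$, we have $\SU^{c_1}_{q_1}(n)\cong\SU^{c_2}_{q_2}(n)$ precisely when $q_1=q_2$ and, for some $\T$-valued $2$-cochain $b$ on $P/Q$, one of $c_1c_2^{-1}b^{-1}$ and $c_1\theta(c_2)^{-1}b^{-1}$ is a coboundary on~$P$.
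\end{theorem}

\begin{proof}
Let $G$ be non-Kac of $\SU(n)$ type, with a fundamental representation $U$. By Theorem~\ref{thm:normal} and Proposition~\ref{prop:invariant}(a), the pair $(G,U)$ has parameters $(q,u)$ with $u$ balanced. By Lemma~\ref{lem:image} we have $u=u(c_\tau\omega)$ for some $\tau$ and $\omega$. Then $G\cong\SU_q^{c_\tau\omega}(n)$ by Proposition~\ref{prop:invariant}(c).

An isomorphism $\SU^{c_1}_{q_1}(n)\cong\SU^{c_2}_{q_2}(n)$ carries $U^{c_1}$ to a fundamental representation, hence to $U^{c_2}$ or its conjugate. By~\eqref{eq:flip} and Proposition~\ref{prop:invariant}(b),(c), an isomorphism therefore exists if and only if $q_1=q_2$ and $u(c_1)$ equals $u(c_2)$ or $u(\theta(c_2))$. By Lemma~\ref{lem:kernel} this is the stated condition.
\end{proof}

\begin{theorem}\label{thm:main2}
Let $n\ge2$. Every non-Kac compact quantum group of $\SU(n)$ type is isomorphic to some $\SU_q^{\tau,\omega}(n)$ with $q\in(0,1)$. For $q,q'\in(0,1)$, we have $\SU_q^{\tau,\omega}(n)\cong\SU_{q'}^{\tau',\omega'}(n)$ precisely when $q=q'$, $\prod_{k=1}^{n-1}\tau_k^k=\prod_{k=1}^{n-1}(\tau'_k)^k$, and at least one of the following conditions is satisfied:
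\begin{itemize}
\item[{\rm(i)}] $\displaystyle\omega_{ij}^2\prod_{k=i}^{j-1}\tau_k=(\omega'_{ij})^2\prod_{k=i}^{j-1}\tau'_k$ whenever $1\le i<j\le n-1$;
\item[{\rm(ii)}] $\displaystyle\omega_{ij}^2\prod_{k=i}^{j-1}\tau_k=(\omega'_{n+1-i,n+1-j})^2\prod_{k=i}^{j-1}\bar\tau'_{n-k}$ whenever $1\le i<j\le n-1$.
\end{itemize}
\end{theorem}

\begin{proof}
The preceding proof gives the first assertion. It also shows that an isomorphism exists if and only if $q=q'$ and $u(c_\tau\omega)$ equals $u(c_{\tau'}\omega')$ or $u(\theta(c_{\tau'}\omega'))$. By Lemma~\ref{lem:image} the last two matrices are both balanced with $\zeta=\prod_k(\tau'_k)^k$, and equality is tested on $\zeta$ and on the entries with $i<j\le n-1$. Since $\tau(L_i-L_j)=\tau_i\cdots\tau_{j-1}$ for $i<j$, comparing these entries gives~(i) in the first case and~(ii) in the second.
\end{proof}

\end{document}
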